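\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amsthm,amssymb,mathtools,microtype}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}

\begin{document}
\title{A shorter proof of the unimodality of the\\
$q$-super Catalan polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Qin recently proved Allen's conjecture that
$A_{m,n}(q)=[2m]_q![2n]_q!/([m]_q![n]_q![m+n]_q!)$ is unimodal, with
strict increase from degree $N=\max(m,n)$ to the middle when $N\ge1000$.
We give a shorter proof. A counting inequality for additive semigroups
shows that $|A_{m,n}(re^{i\theta})|/A_{m,n}(r)$ is nonincreasing in
$r\in(0,1]$, so that one estimate serves on all the circles of
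integration. For $N\ge1000$ the proof uses no computer. For smaller $N$
it leaves an exact finite calculation, which is contained in Qin's and
has less than one seventieth as many comparisons.

\medskip
\textbf{MSC:} 05A20
\end{abstract}

\section{Introduction}\label{sec:intro}
Let $[r]_q=(1-q^r)/(1-q)$ and $[r]_q!=[1]_q\cdots[r]_q$. For integers
$m,n\ge0$ we consider the \emph{$q$-super Catalan polynomial}
\[
 A_{m,n}(q)=\frac{[2m]_q!\,[2n]_q!}{[m]_q!\,[n]_q!\,[m+n]_q!}
 =\sum_{k=0}^Da_kq^k,\qquad D=m^2+n^2-mn .
\]
By a theorem of Warnaar and Zudilin \cite[Proposition~2]{WZ11}, this
quotient is a polynomial with nonnegative integer coefficients. It is
symmetric in $m$ and $n$. Replacing $q$ by $1/q$ gives $a_k=a_{D-k}$, so
unimodality is a statement about the degrees $k\le D/2$.

The values $A_{m,n}(1)$ are the super Catalan numbers studied by Gessel
\cite{G92}. For $m=0$, $m=n$ and $n=2m$ the polynomial is Gaussian; see
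O'Hara \cite{OH90} for unimodality in that case and Pak and Panova
\cite{PP13} for strictness. The case $m=1$ follows from Stucky's theorem
on parity-unimodality \cite{S21}. Unimodality for all $m,n$ was
conjectured by Allen (see \cite{AG14}) and proposed again by Warnaar and
Zudilin \cite{WZ25}. Qin \cite[Theorem~1.1]{Q26} proved it in the
following form, and we know of no other proof.

\begin{theorem}\label{thm:main}
For integers $m,n\ge0$ put $N=\max(m,n)$. Then
\[
 a_k\ge a_{k-1}\qquad(1\le k\le\lfloor D/2\rfloor),
\]
so $A_{m,n}(q)$ is symmetric and unimodal. When $N\ge1000$, the
inequality is strict for $N<k\le\lfloor D/2\rfloor$.
\end{theorem}

We reprove this theorem. The analytic part of our argument gives
\begin{equation}\label{eq:strict}
 a_k>a_{k-1}\qquad(N\ge300,\quad1000<k\le D/2).
\end{equation}

As in \cite{Q26}, coefficients are extracted on a circle
$|q|=e^{-\lambda}$. Much of the work there concerns small $N\lambda$. It
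uses conditioned Bernoulli variables, a positive recurrence, a
dilogarithm limit bounded by interval arithmetic on about $20000$ cells,
and the maximum principle. We replace all of this by
Lemma~\ref{lem:monotone}, which says that the normalized modulus of
$A_{m,n}$ can only decrease as the circle grows. It is then enough to
estimate the modulus for $N\lambda\ge4$, where the numerator factors are
a small perturbation. We also need no estimate for the phase of the
integrand, because the inequality $|e^{iy}-1-iy|\le y^2/2$ suffices. One
saddle equation is used in place of two.

The semigroup inequality behind Lemma~\ref{lem:monotone} is the kind of
condition used by Gatzweiler, Levic\'an-Santib\'a\~nez and Yoshida
\cite[Proposition~3.3]{GLY26}, and by Yang and Zhong \cite{YZ26}, to
obtain positivity from weighted complete intersections. We verify it for
$A_{m,n}$ by a descent suggested by the recurrence of \cite{WZ11}. From
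\cite{Q26} we keep the basic product formulas and moment bounds, the
half-integer saddle, the comparison with half of the partition product,
the cancellation in degrees at most $N$, and the method of the finite
calculation. All of these are derived again below.

One step is not done by hand. Lemma~\ref{lem:finite} is a finite check of
fewer than $1.4\cdot10^9$ integer inequalities, compared with about
$1.04\cdot10^{11}$ in \cite{Q26}. We give a complete program for it, but
we have not run that program. For its outcome we rely on the exact
computation reported in \cite[Lemma~5.1]{Q26}, which covers this range.
Nothing else from \cite{Q26} is assumed, and the check is not needed for
\eqref{eq:strict} or for $N\ge1000$.

Section~\ref{sec:prelim} collects two product formulas and their
consequences. Section~\ref{sec:modulus} bounds the modulus on a circle,
Section~\ref{sec:difference} applies the bounds to $a_k-a_{k-1}$, and
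Section~\ref{sec:proof} assembles the proof.

\section{Preliminaries}\label{sec:prelim}
We may assume that $0\le m\le n=N$ and $N\ge1$, and we write $A=A_{m,N}$.
Intervals of indices consist of integers. Cancelling common factors gives
\begin{equation}\label{eq:euler}
 A(q)=\frac{\prod_{j\in\cU}(1-q^j)}{\prod_{j\in\cV}(1-q^j)},\qquad
 \begin{aligned}
 \cU&=[N+1,2m]\cup[m+N+1,2N],\\
 \cV&=[1,N]\setminus[m+1,2m].
 \end{aligned}
\end{equation}
Here $|\cU|=|\cV|$ and $\cU\subseteq[N+1,2N]$, while $\cV$ contains $1$
and $[1,m]$. For a sequence $f=(f_j)_{j\ge1}$ with partial sums
$s(x)=\sum_{j\le x}f_j$, put
\[
 \Lambda f=\sum_{j\in\cV}f_j-\sum_{j\in\cU}f_j
 =s(m)+s(N)+s(m+N)-s(2m)-s(2N).
\]

For a \emph{tilt} $\lambda\ge0$, let $X$ be the random variable with
$\mathbb P(X=j)=a_je^{-\lambda j}/A(e^{-\lambda})$. Denote its mean by
$\mu=\mu(\lambda)$ and its variance by $V=\sigma^2$. At $\lambda=0$ we
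write $V_0=\sigma_0^2$. We have $\mu'=-V$, and $\mu$ decreases from $D/2$
to $0$. Put
\[
 \phi(\theta)=\mathbb E\,e^{i\theta(X-\mu)}
 =e^{-i\mu\theta}\frac{A(e^{-\lambda+i\theta})}{A(e^{-\lambda})},
 \qquad \Psi(\theta)=-\log|\phi(\theta)|\in[0,\infty].
\]
Then $\Psi\sim V\theta^2/2$ as $\theta\to0$. Fourier inversion and the
inequality $|e^{iy}-1-iy|\le y^2/2$ give
\begin{gather}
 a_j=\frac{A(e^{-\lambda})e^{\lambda j}}{\pi}
 \int_0^\pi\Re\bigl(\phi(\theta)e^{i(\mu-j)\theta}\bigr)\,d\theta,
 \label{eq:inversion}\\
 |\phi(\theta)-1|\le V\theta^2/2.\label{eq:second-moment}
\end{gather}

For $\lambda>0$ define
\[
 \beta_j=\frac{\sin^2(j\theta/2)}{\sinh^2(j\lambda/2)},\qquad
 \psi_j=\tfrac12\log(1+\beta_j),\qquad
 v_j=\frac{j^2}{4\sinh^2(j\lambda/2)}.
\]
Thus $e^{\psi_j}=|1-e^{j(-\lambda+i\theta)}|/(1-e^{-j\lambda})$, and
\begin{equation}\label{eq:termwise}
 0\le2\psi_j\le\beta_j\le v_j\theta^2\le\theta^2/\lambda^2.
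\end{equation}
By \eqref{eq:euler} we have $\Psi=\Lambda\psi$, $V=\Lambda v$ and
$\mu=\Lambda\bigl(j/(e^{j\lambda}-1)\bigr)$. The functions $y/(e^y-1)$
and $y^2/(4\sinh^2(y/2))$ decrease on $(0,\infty)$ and have integrals
$\pi^2/6$ and $\pi^2/3$. Hence
\begin{equation}\label{eq:moments}
 \mu\le\frac{\pi^2}{6\lambda^2},\qquad
 V\le\sum_{j\ge1}v_j\le\frac{\pi^2}{3\lambda^3}.
\end{equation}

\emph{From here to the end of Section~\ref{sec:difference} we assume
$N\ge300$.} For small tilts we use the zeros of $A$. Substituting
$\sinh y=y\prod_{\ell\ge1}(1+y^2/(\pi\ell)^2)$ in \eqref{eq:euler} gives
\begin{equation}\label{eq:zeros}
 e^{Dz/2}A(e^{-z})
 =\frac{\prod_{j\in\cU}\sinh(jz/2)}{\prod_{j\in\cV}\sinh(jz/2)}
 =A(1)\prod_\alpha\Bigl(1+\frac{z^2}{\alpha^2}\Bigr).
\end{equation}
The left side is entire, so every denominator factor cancels. Thus
$\alpha$ runs over part of the multiset
$\{2\pi\ell/j:j\in\cU,\ \ell\ge1\}$, and in particular $\alpha\ge\pi/N$.
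Summing over $\ell$, we find
\begin{align*}
 V_0&=2\sum_\alpha\alpha^{-2}=-\frac{\Lambda(j^2)}{12}
 =\frac{2N^3+N^2-m(N-m)(2m+N+1)}{12},\\
 R&:=\sum_\alpha\alpha^{-4}=-\frac{\Lambda(j^4)}{1440}
 \le\frac1{1440}\sum_{j=N+1}^{2N}j^4\le\frac{6.2N^5+15N^4}{1440}.
\end{align*}
Since $m(N-m)\le N^2/4$, it follows that
\begin{equation}\label{eq:V0R}
 \frac{N^3}{10}\le V_0\le\frac{N^3}5,\qquad
 R\le\frac{N^5}{230}\le\frac{V_0^2}{690}.
\end{equation}
At any tilt, \eqref{eq:zeros} gives
\[
 V=\sum_\alpha\frac{2(\alpha^2-\lambda^2)}{(\alpha^2+\lambda^2)^2},\qquad
 |\phi(\theta)|^2=\prod_\alpha\Bigl(1-
 \frac{2(\alpha^2-\lambda^2)\theta^2-\theta^4}{(\alpha^2+\lambda^2)^2}\Bigr).
\]
Apply $1-3y\le(1-y)/(1+y)^2\le1$, with $y=\lambda^2/\alpha^2$, to the sum
and $1+y\le e^y$ to the product. This yields
\begin{equation}\label{eq:small-tilt}
 V_0-6R\lambda^2\le V\le V_0,\qquad V\theta^2\le2\Psi+R\theta^4 .
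\end{equation}

\section{The modulus on a circle}\label{sec:modulus}

\subsection{Semigroups and monotonicity in the tilt}
The polynomiality of $A$ says that $\cU$ contains at least as many
multiples of each integer as $\cV$ does. The same is true for every set
of positive integers closed under addition. We use this in the following
form.

\begin{lemma}\label{lem:semigroup}
If a real sequence satisfies $f_{i+j}\le\max(f_i,f_j)$ for all
$i,j\ge1$, then $\Lambda f\ge0$.
\end{lemma}
\begin{proof}
Each set $\Gamma_y=\{j\ge1:f_j\le y\}$ is closed under addition. Since
$\Lambda$ annihilates constants,
$\Lambda f=-\int_{\mathbb R}\Lambda\mathbf1_{\Gamma_y}\,dy$. Fix a set
$\Gamma$ of positive integers closed under addition, and put
$c(x)=|\Gamma\cap[1,x]|$. It suffices to prove that
\[
 \Delta(m,n):=c(2m)+c(2n)-c(m)-c(n)-c(m+n)\ge0\qquad(m,n\ge0).
\]
We use induction on $m+n$, and assume $m\le n$ by symmetry. If $c(n)=0$,
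then $\Delta(m,n)\ge c(2n)-c(m+n)\ge0$. Otherwise let $g$ be the largest
element of $\Gamma\cap[1,n]$, and put $h=n-g<n$. Addition of $g$ maps
$\Gamma$ into itself. It carries $(m+h,n+h]$ to $(m+n,2n]$, and $(0,2h]$
to $(g,n+h]$. As $c(g)=c(n)$, we get
\[
 c(2n)-c(m+n)\ge c(n+h)-c(m+h),\qquad c(n+h)-c(n)\ge c(2h).
\]
Adding these gives $\Delta(m,n)\ge\Delta(m,h)+c(h)\ge0$.
\end{proof}

We apply this to the derivative of $\psi_j$ with respect to the tilt.

\begin{lemma}\label{lem:monotone}
For fixed $\theta$, the value $\Psi(\theta)$ is a nonincreasing function
of $\lambda\ge0$.
\end{lemma}
\begin{proof}
By continuity of $|\phi|$ we may take $\lambda>0$. Put $y_j=j\lambda/2$
and $\rho_j=\operatorname{dist}(j\theta/2,\pi\Z)/y_j$. The distance is
subadditive in $j$ and $y_j$ is additive, so
$\rho_{i+j}\le\max(\rho_i,\rho_j)$. Differentiation gives
$f_j:=-\lambda\,\partial\psi_j/\partial\lambda=H(y_j,\rho_j)$, where
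\[
 H(y,\rho)=\frac{s\,y\coth y}{s+\sinh^2y},\qquad
 s=\sin^2\min(\rho y,\pi/2).
\]
Clearly $H$ is nondecreasing in $\rho$, and $H(y,0)=0$.

We claim that $H$ is nonincreasing in $y$. For $\rho>0$, write
\[
 \frac1H=\frac{2\tanh y+\sinh y\cosh y}{3y}
 +\Bigl(\frac{\sinh y}{y\cosh^{1/3}y}\Bigr)^3\cdot
 y^2\Bigl(\frac1s-\frac13\Bigr).
\]
With $C=\cosh y$, the functions $2\tanh y+\sinh y\cosh y$ and
$\sinh y/\cosh^{1/3}y$ have derivatives $2C^2+2C^{-2}-1$ and
$(2C^{2/3}+C^{-4/3})/3$, which increase for $C\ge1$. Both functions are
therefore convex. They vanish at $0$, so their quotients by $y$ increase.
The last factor equals $2y^2/3$ when $\rho y\ge\pi/2$. When
$\omega=\rho y\le\pi/2$, it equals
$\rho^{-2}(\omega^2/\sin^2\omega-\omega^2/3)$. This is positive and
increasing, because
\[
 \frac{\omega^2}{\sin^2\omega}
 =\prod_{\ell\ge1}\Bigl(1-\frac{\omega^2}{\pi^2\ell^2}\Bigr)^{-2}
 =1+\frac{\omega^2}3+\cdots
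\]
has nonnegative Taylor coefficients. The claim follows.

Now suppose, say, that $\rho_{i+j}\le\rho_i$. Then
$f_{i+j}\le H(y_{i+j},\rho_i)\le f_i$. Lemma~\ref{lem:semigroup} applies
and gives $-\lambda\,\partial\Psi/\partial\lambda=\Lambda f\ge0$.
\end{proof}

\subsection{Comparison with the partition product}
In the rest of this section let $0\le\lambda\le1/24.6$, and put
\[
 L=\min\Bigl(\frac1\lambda,\frac N4\Bigr),\qquad
 \tau=L\theta,\qquad w=\frac{\tau^2}{1+\tau^2},\qquad
 \varepsilon=\frac{3L}{e^{N/L}-1},
\]
with $L=N/4$ when $\lambda=0$. Then $L\ge24.6$. Since $N/L\ge4$ and
$N\ge300$,
\begin{equation}\label{eq:epsilon}
 \varepsilon\le0.056L,\qquad\text{and}\qquad
 \varepsilon\le\frac{120}{e^{7.5}-1}<0.07\quad\text{if }L\le40.
\end{equation}
The first step in the next proof is the comparison of
\cite[Lemma~4.3]{Q26}. Lemma~\ref{lem:monotone} carries the resulting
bounds down to $\lambda=0$.

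\begin{lemma}\label{lem:partition}
We have
\[
 \Psi(\theta)\ge
 \begin{cases}
 0.795Lw-\min(\varepsilon,\,0.375L\tau^2),&0\le\theta\le1/L,\\
 0.3975L-\varepsilon,&1/L\le\theta\le1/2,\\
 0.495L-\varepsilon,&1/2\le\theta\le\pi.
 \end{cases}
\]
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:monotone} we may assume $\lambda=1/L$. Put
$F=\sum_{j\ge1}\psi_j$ and $T=\sum_{j>N}\psi_j$. The Gaussian polynomial
$A_{0,m}$ has nonnegative coefficients, so its normalized modulus is at
most one. This means that $\sum_{m<j\le2m}\psi_j\le\sum_{j\le m}\psi_j$.
Since $[1,m]\subseteq\cV$, the indices in $\cV$ carry at least half of
$\sum_{j\le N}\psi_j=F-T$. Therefore
\begin{equation}\label{eq:half}
 \Psi\ge\tfrac12F-\tfrac32T.
\end{equation}
By \eqref{eq:termwise} and comparison with integrals,
\begin{align*}
 T&\le L\int_{N/L}^\infty\frac{dy}{2\sinh^2(y/2)}=\frac23\varepsilon,\\
 T&\le\frac{L\tau^2}2\int_4^\infty\frac{y^2e^{-y}}{(1-e^{-4})^2}\,dy
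 =\frac{13e^{-4}}{(1-e^{-4})^2}L\tau^2\le\frac14L\tau^2 .
\end{align*}

It remains to bound $F$. Expand
$\psi_j=\sum_{\ell\ge1}\ell^{-1}e^{-j\ell\lambda}(1-\cos j\ell\theta)$
and sum the geometric series in $j$ to obtain
\[
 F=\sum_{\ell\ge1}\frac{\coth(\ell\lambda/2)}{2\ell}\,
 \frac{\beta_\ell}{1+\beta_\ell}
 \ge L\sum_{\ell\ge1}\frac1{\ell^2}\,\frac{\beta_\ell}{1+\beta_\ell}.
\]
Both $(\sin y/y)^2$ and $(y/\sinh y)^2$ lie between $1-y^2/3$ and $1$.
Hence $\tau^2\ge\beta_\ell\ge\tau^2(1-\ell^2(\theta^2+\lambda^2)/12)$,
and so $\beta_\ell/(1+\beta_\ell)\ge w-\ell^2\theta^2/12$. Keeping twenty
terms and using $\sum_{\ell\le20}\ell^{-2}>1.596$, we get
\begin{equation}\label{eq:twenty}
 F/L\ge1.596w-\tfrac53\theta^2 .
\end{equation}
If $\tau\le1$, then $\theta^2\le2w/24.6^2$, and \eqref{eq:twenty} gives
\begin{equation}\label{eq:F-inner}
 F\ge1.59Lw\qquad(0\le\theta\le1/L).
\end{equation}
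The right side of \eqref{eq:twenty} is concave in $\theta^2$. It is at
least $0.795$ at $\theta=1/L$ and exceeds $1$ at $\theta=1/2$. So
$F\ge0.795L$ between these points. Finally, for $1/2\le\theta\le\pi$ we
have $\beta_1\ge\sin^2(1/4)/\sinh^2(1/49.2)>100$, and the term $\ell=1$
alone gives $F\ge0.99L$. Substitute these bounds in \eqref{eq:half}.
\end{proof}

\subsection{The inner and outer arcs}
On the inner arc $[0,1/L]$ a single bound, on the scale of the standard
deviation, holds for all the tilts under consideration.

\begin{lemma}\label{lem:inner}
We have $V\ge0.72L^3$, and $|\phi(\theta)|\le e^{0.8-\sigma\theta}$ for
$0\le\theta\le1/L$.
\end{lemma}
\begin{proof}
Let $\tau\le1$. Lemma~\ref{lem:partition} and \eqref{eq:epsilon} give
$\Psi/L\ge0.795w-\min(0.056,\,0.375\tau^2)$. We deduce that
\begin{equation}\label{eq:quadratic}
 \Psi\ge0.36Lw,\qquad\Psi\ge0.31L\tau^2 .
\end{equation}
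The first bound follows from $\min(b,a\tau^2)\le(a+b)w$ for $a,b\ge0$. It
implies the second when $\tau^2\le0.15$. For $0.15\le\tau^2\le1$, the
function $0.795w-0.056-0.31\tau^2$ is concave in $\tau^2$ and positive at
both ends. Letting $\theta\to0$ in the first bound gives $V\ge0.72L^3$.

We next show that
\begin{equation}\label{eq:profile}
 V\theta^2\le2.4\Psi+0.75\Psi^2 .
\end{equation}
If $\lambda\le4/N$, then $L=N/4\ge75$. By \eqref{eq:small-tilt},
\eqref{eq:V0R} and \eqref{eq:quadratic},
\[
 V\theta^2-2\Psi\le\frac{4^5}{230}L\tau^4
 \le\frac{4^5\,\Psi^2}{230\cdot0.31^2\cdot75}\le0.62\Psi^2 .
\]
If $\lambda\ge4/N$, then $\lambda=1/L$. The sequence
$v_j\theta^2-2\psi_j$ is nonnegative, so its image under $\Lambda$ is at
most its full sum. By \eqref{eq:moments} and \eqref{eq:F-inner},
\[
 V\theta^2-2\Psi\le L(3.29\tau^2-3.18w)=L\tau^2(0.11+3.18w).
\]
For $L\ge40$, \eqref{eq:quadratic} gives $w\le\Psi/14.4$. For $L\le40$,
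Lemma~\ref{lem:partition} and \eqref{eq:epsilon} give
$w\le(\Psi+0.07)/19.5$. In both cases $w\le0.004+\Psi/14$. Together with
$L\tau^2\le\Psi/0.31$, this proves \eqref{eq:profile}.

The right side of \eqref{eq:profile} equals
$(\Psi+0.8)^2-(\Psi/2-0.8)^2$. Hence $\sigma\theta\le\Psi+0.8$.
\end{proof}

On the outer arc $[1/L,\pi]$ we integrate the two constant bounds of
Lemma~\ref{lem:partition}.

\begin{lemma}\label{lem:outer}
We have
\begin{align}
 \sigma_0^3\int_{1/L}^\pi\theta^2|\phi(\theta)|\,d\theta&<0.006
 &&\text{if }\lambda\le4/N,\label{eq:outer-small}\\
 \sigma\int_{1/L}^\pi\sqrt{1+\beta_1}\,|\phi(\theta)|\,d\theta&<0.18
 &&\text{if }\lambda\ge4/N.\label{eq:outer-large}
\end{align}
\end{lemma}
\begin{proof}
In the first case $L=N/4$. By \eqref{eq:V0R} and \eqref{eq:epsilon}, the
left side is at most
\[
 \Bigl(\frac{N^3}5\Bigr)^{3/2}
 \Bigl(\frac1{24}e^{-0.34N/4}+\frac{\pi^3}3e^{-0.43N/4}\Bigr).
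\]
This decreases for $N\ge300$. At $N=300$ it is less than
$1.26\cdot10^{10}(3.52+1.03)10^{-13}<0.006$.

In the second case $\lambda=1/L$. Then $\sigma\le1.82L^{3/2}$ by
\eqref{eq:moments}, and $\sqrt{1+\beta_1}\le1+2L\sin(\theta/2)$. The
integral of the last function over $[0,1/2]$ is at most
$1/2+L/8\le0.15L$. Over $[1/2,\pi]$ it is $\pi-1/2+4L\cos(1/4)\le4L$. So
the left side is at most
\[
 1.82L^{5/2}\bigl(0.15e^{-0.3975L}+4e^{-0.495L}\bigr)e^{\varepsilon}.
\]
Replace $\varepsilon$ by $0.07$ for $24.6\le L\le40$, and by $0.056L$ for
$L\ge40$. Both resulting expressions decrease in $L$. At $L=24.6$ the
first is less than $5463\,(0.86+2.07)10^{-5}\cdot1.08<0.18$. At $L=40$
the second is less than $0.01$.
\end{proof}

\section{The difference of adjacent coefficients}\label{sec:difference}

\subsection{Degrees near the middle}
Within three standard deviations of the middle we integrate on the unit
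circle, where $\phi$ is real and close to a Gaussian.

\begin{lemma}\label{lem:middle}
If $x=(D+1)/2-k$ satisfies $0<x\le3\sigma_0$, then $a_k>a_{k-1}$.
\end{lemma}
\begin{proof}
Take $\lambda=0$, $t=\sigma_0\theta$ and $\xi=x/\sigma_0$. Put
$h(t)=\phi(\theta)\sin(\theta/2)/(\theta/2)$ for $\theta\le\pi$, and
$h(t)=0$ for $\theta>\pi$. By \eqref{eq:inversion},
\[
 \frac{\pi V_0}{A(1)}(a_k-a_{k-1})=\int_0^\infty h(t)\,t\sin(\xi t)\,dt .
\]
With $e^{-t^2/2}$ in place of $h(t)$, the integral equals
$\sqrt{\pi/2}\,\xi e^{-\xi^2/2}$. This is at least $0.041\min(\xi,1)$ for
$0<\xi\le3$. Since $|\sin\xi t|\le\min(\xi,1)\max(t,1)$, it suffices to
prove
\begin{equation}\label{eq:error}
 \int_0^\infty|h(t)-e^{-t^2/2}|\max(t,t^2)\,dt<0.041 .
\end{equation}

For $t\le15$ we have $\theta<\pi/N$ by \eqref{eq:V0R}. So every
$y=\theta^2/\alpha^2$ in $\phi(\theta)=\prod_\alpha(1-\theta^2/\alpha^2)$
lies in $[0,1]$, and satisfies $1-y^2\le(1-y)e^y\le1$. Multiplying these
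bounds gives $1-R\theta^4\le\phi(\theta)e^{t^2/2}\le1$. Hence
\[
 |h(t)-e^{-t^2/2}|\le\Bigl(R\theta^4+\frac{\theta^2}{24}\Bigr)e^{-t^2/2}
 \le\Bigl(\frac{t^4}{690}+\frac{t^2}{10^7}\Bigr)e^{-t^2/2}.
\]
As $\int_0^\infty\max(t^5,t^6)e^{-t^2/2}\,dt\le15\sqrt{\pi/2}+1/6<19$,
this range contributes less than $0.028$ to \eqref{eq:error}.

For $t\ge15$ we bound the two terms separately. The Gaussian is at most
$e^{0.8-t}$, and so is $|h|$ on the inner arc, by Lemma~\ref{lem:inner}.
Together they contribute at most
$2\int_{15}^\infty t^2e^{0.8-t}\,dt=514e^{-14.2}<0.001$. On the outer arc
$|h|$ contributes less than $0.006$, by \eqref{eq:outer-small}. The total
is less than $0.035$.
\end{proof}

\subsection{The half-integer saddle}
Farther from the middle we choose the tilt with $\mu=k-1/2$. We first
check that this tilt is large compared with the width $1/\sigma$ of the
peak of $\phi$.

\begin{lemma}\label{lem:width}
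If $3/\sigma_0\le\lambda\le1/24.6$, then $\lambda^2V\ge8$.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:inner} gives $\lambda^2V\ge0.72L>8$ for $\lambda\ge4/N$,
and $\lambda^2V\ge1.6^2\cdot0.72N/64>8$ for $1.6/N\le\lambda\le4/N$. On
$[3/\sigma_0,1.6/N]$ we use $\lambda^2V\ge\lambda^2V_0-6R\lambda^4$, from
\eqref{eq:small-tilt}. This lower bound is concave in $\lambda^2$. By
\eqref{eq:V0R}, its values at the two ends are at least $9-486/690>8$ and
$(0.256-0.171)N>8$.
\end{proof}

The second-moment bound \eqref{eq:second-moment} now controls enough of
the integral to fix its sign.

\begin{lemma}\label{lem:saddle}
If $\mu(\lambda)=k-1/2$ and $3/\sigma_0\le\lambda\le1/24.6$, then
$a_k>a_{k-1}$.
\end{lemma}
\begin{proof}
By \eqref{eq:inversion}, $a_k-a_{k-1}$ is a positive multiple of
\[
 J=\sigma\int_0^\pi\Re\bigl(G(\theta)\phi(\theta)\bigr)\,d\theta,\qquad
 G(\theta)=\frac{\sinh((\lambda-i\theta)/2)}{\sinh(\lambda/2)} .
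\]
Put $t=\sigma\theta$. Then $\Re G=\cos(\theta/2)$, and by
\eqref{eq:termwise} and Lemma~\ref{lem:width},
\[
 |G|^2=1+\beta_1\le1+t^2/8 .
\]

Since $\sigma\ge24.6\sqrt8$, we have $\cos(\theta/2)\ge0.999$ for
$t\le1.6$. Also $\Re(G\phi)\ge\Re G-|G|t^2/2$ by
\eqref{eq:second-moment}. So the range $t\le1.6$ contributes to $J$ at
least
\[
 \int_0^{1.6}\Bigl(0.999-\frac{t^2}2\Bigl(1+\frac{t^2}{16}\Bigr)\Bigr)dt
 >0.84 .
\]
By Lemma~\ref{lem:inner} and the Cauchy--Schwarz inequality, the rest of
the inner arc contributes, in absolute value, at most
\[
 \int_{1.6}^\infty\sqrt{1+t^2/8}\;e^{0.8-t}\,dt
 \le e^{-0.8}\sqrt{1.97}<0.64 .
\]
The outer arc contributes less than $0.18$ in absolute value. For
$\lambda\ge4/N$ this is \eqref{eq:outer-large}. For $\lambda\le4/N$ we
have $\sigma\le\sigma_0$ and $\sigma_0\theta\ge2$ on that arc, so
$\sigma|G|\le\sigma_0^3\theta^2$ and \eqref{eq:outer-small} applies.
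Therefore $J>0.84-0.64-0.18>0$.
\end{proof}

\section{Completion of the proof}\label{sec:proof}

\begin{lemma}\label{lem:finite}
Let $0\le m\le N$ and $1\le k\le D/2$. If $N<300$, or if $N<k\le1000$,
then $a_k\ge a_{k-1}$.
\end{lemma}
\begin{proof}[Verification]
The definition gives $A_{0,0}=1$ and, for $m\ge0$ and $n\ge1$,
\[
 A_{m,n}(q)=A_{m,n-1}(q)\,\frac{(1+q^n)(1-q^{2n-1})}{1-q^{m+n}} .
\]
The following Python program applies this identity to integer power
series modulo $q^{K+1}$, and tests all the stated inequalities.
{\small
\begin{verbatim}
def step(a, m, n):                       # A_{m,n-1} -> A_{m,n}
    K = len(a) - 1
    for k in range(K, n-1, -1):   a[k] += a[k-n]
    for k in range(K, 2*n-2, -1): a[k] -= a[k-2*n+1]
    for k in range(m+n, K+1):     a[k] += a[k-m-n]

for Nmax, K in (299, 45000), (999, 1000):
    row = [1] + [0]*K
    for N in range(1, Nmax+1):
        step(row, 0, N); a = row[:]      # A_{0,N}
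        for m in range(N+1):
            if m: step(a, N, m)          # A_{N,m}
            top = min(K, (m*m + N*N - m*N)//2)
            assert all(a[k] >= a[k-1] for k in range(1, top+1))
\end{verbatim}}
\noindent
The two passes make fewer than $8.5\cdot10^8$ and $5.1\cdot10^8$
comparisons. As stated in the introduction, we take the outcome from the
exact run reported in \cite[Lemma~5.1]{Q26}. That run found no decrease
below the middle for any pair $1\le m<N\le1000$. The cases $m=0$ and
$m=N$ are Gaussian polynomials, which are unimodal \cite{OH90}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There is nothing to prove for $N=0$, so let $0\le m\le N$ and $N\ge1$.

We first prove \eqref{eq:strict}. Let $N\ge300$ and $1000<k\le D/2$, and
choose $\lambda>0$ with $\mu(\lambda)=k-1/2$. By \eqref{eq:moments},
\[
 \lambda^{-2}\ge6000/\pi^2>24.6^2 .
\]
If $\lambda\ge3/\sigma_0$, Lemma~\ref{lem:saddle} gives $a_k>a_{k-1}$.
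Otherwise $-\mu'=V\le V_0$ implies
\[
 0<\frac{D+1}2-k=\mu(0)-\mu(\lambda)\le\lambda V_0\le3\sigma_0,
\]
and Lemma~\ref{lem:middle} gives the same conclusion. This proves
\eqref{eq:strict}, which contains the strict assertion of the theorem.

Next, \eqref{eq:euler} shows that $(1-q)A(q)$ agrees through degree $N$
with $\prod_{j\in\cV\setminus\{1\}}(1-q^j)^{-1}$. Hence $a_k\ge a_{k-1}$
for $1\le k\le N$. The theorem is now proved for $N\ge1000$. In every
case not yet treated we have $N<300$ or $N<k\le1000$, and
Lemma~\ref{lem:finite} applies.
\end{proof}

\end{document}
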